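# A short proof of the coverage theorem for plug-in and cross-validation intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyengar, Lam and Wang classified, by convergence rate, when the plug-in, $K$-fold and leave-one-out intervals cover the risk of a fitted model. We give a short proof based on a one-line projection inequality and the Efron–Stein inequality. It uses no second-order Taylor analysis and imports no limit theorem for cross-validation or stable algorithms. The printed theorem is false in part when the variability rate is at most $1/4$. We prove a corrected statement there, and give counterexamples showing that corrections are unavoidable.

## 1. Known results and what is new

Let $\xi_i=(X_i,Y_i)$, $i\le n$, be i.i.d. copies of $(X,Y)$. An algorithm returns a rule $\hat z$ with large-sample limit $z^*$. Write $c(z)=\mathbb E\,\ell(z(X);Y)$ for the risk of a fixed rule and $c_n(z)$ for its empirical risk.

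We compare the plug-in estimate $\hat A_p=c_n(\hat z)$, the $K$-fold cross-validation (CV) estimate $\hat A_K$, and the leave-one-out estimate $\hat A_{loo}$. Here $K\ge2$ is fixed and divides $n$. Each estimate is an average of $n$ losses. With $\hat\sigma$ their empirical standard deviation, its interval is
$$I=[\hat A\pm q\hat\sigma/\sqrt n],\qquad q=\Phi^{-1}(1-\alpha/2).$$
Call $I$ *valid* for $T$ if $\mathbb P(T\in I)\to1-\alpha$.

Throughout, $\|\cdot\|$ is the $L^2$ norm over all randomness, $X,\tilde X$ are independent test points, and $C$ denotes positive constants. With $\hat z^{-i}$ the fit without $\xi_i$, put
$$\alpha_n=\max_i\|\hat z(X)-\hat z^{-i}(X)\|,\qquad \beta_n=\max_i\mathbb E|\hat z(X_i)-\hat z^{-i}(X_i)|.$$
Let $n^{-\gamma}$ be the order of $\hat z-z^*$, and $n^{-\gamma_v}$ the order of its random part.

The main theorem of Iyengar, Lam and Wang [ILW, Theorem 2] says that if $\gamma>1/4$, all three intervals are valid for both $c(\hat z)$ and $c(z^*)$. If $\gamma\le1/4$, it says:

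- For $c(\hat z)$, $I_{loo}$ is valid and $I_K$ has limiting coverage below $1-\alpha$.
- For $c(\hat z)$, $I_p$ has limiting coverage at most $1-\alpha$, with equality iff $\beta_n=o(n^{-1/2})$, iff $\gamma_v>1/4$.
- For $c(z^*)$, all three have limiting coverage below $1-\alpha$.

Their proof is the only one I know. It combines second-order expansions with the CV limit theorem of [BBJM] and the equicontinuity lemma of [CSA]. Its negative parts need the excess risk and the plug-in optimism to concentrate, which is asserted there rather than proved. Related CV limit theorems appear in [AZ], in streamlined form in [Le], and for degenerate cases in [F].

**What is new.**

1. The proof consists of four short lemmas, which include both concentration statements. One inequality handles all three estimators. The *square root* of the excess risk is a norm of a Lipschitz function, and this removes the second-order analysis.
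2. The printed claim about $I_p$ and $c(z^*)$ is false. It fails for ordinary box-kernel regression in dimension four at the optimal bandwidth.

**Departures from the printed statement.** I state the hypotheses of [ILW] in the uniform, mean-square form that their proof uses. Coverage probabilities need not converge, so I use $\liminf$ and $\limsup$; these give the printed inequalities whenever the limits exist. For $\gamma_v>1/4$ nothing else changes.

For $\gamma_v\le1/4$, I add two conditions on the weights, (S) and (L), and a non-cancellation condition in the false clause. Section 5 shows that none of these can be omitted.

## 2. Hypotheses and theorem

Bounds involving an index $i$ are uniform in $i$.

**(A)** Rules take values in a bounded open convex Euclidean set $\mathcal Z$. The loss is $C^1$ in $z$, and $\ell$ and $\nabla\ell$ are bounded. Also $\alpha_n=o(n^{-1/2})$ and $\sigma^2=\operatorname{Var}\ell(z^*(X);Y)>0$.

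**(P) Parametric models.** Here $\hat z=G(\hat\theta;\cdot)$, where $\hat\theta$ minimises $n\,c_n(G(\theta;\cdot))+\lambda_nJ(\theta)$ over $\Theta\subset\mathbb R^p$, with $J$ continuous and $\lambda_n=O(\sqrt n)$. The estimate converges in probability to a minimiser $\theta^*$ of $c(G(\theta;\cdot))$, and $z^*=G(\theta^*;\cdot)$. Near $\theta^*$, $G$ is Lipschitz in $\theta$, uniformly in $x$. As in [ILW], these models have $\gamma=\gamma_v=1/2$.

**(N) Nonparametric models.** Let $v(z;x)=\mathbb E[\ell(z;Y)\mid X=x]$. A superscript $(i)$ means that $\xi_i$ is replaced in the training set by an independent copy $\xi_i'$.

- **(N1)** For all $z,x$, we have $|\nabla v(z;x)|\le C|z-z^*(x)|$ and $v(z;x)-v(z^*(x);x)\ge|z-z^*(x)|^2/C$.
- **(N2)** For deterministic rules $z_n$ and exponents $0<\gamma\le\gamma_v\le1/2$,
$$\|\hat z(X)-z^*(X)\|\asymp n^{-\gamma},\qquad\|\hat z(X)-z_n(X)\|\asymp n^{-\gamma_v}.$$
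Fix a sequence $k=k_n\asymp n^{2\gamma_v}$.
- **(N3)** There are matrices $W_j(x)$, depending only on $x$ and $X_1,\dots,X_n$, such that
$$\hat z=z_n+\sum_j\psi_j+\rho,\qquad\psi_j(x)=-W_j(x)\nabla\ell(z_n(x);Y_j).$$
With $u_i=\sum_j|\psi_j^{(i)}-\psi_j|$,
$$\|\rho(X)\|+\|\rho(X_i)\|=o(1/k),\qquad\|u_i(X_i)\|=O(1/k).$$

**Relation to [ILW].** Conditions (A) and (N1) are their Assumptions 1–4, with the minimum nondegenerate and well separated uniformly in $x$. They use convexity of $\mathcal Z$ and $\sigma>0$ tacitly. Condition (N2) is their Definition 3 in mean square; Example 5 shows why pointwise rates do not suffice.

Condition (N3) is their "Expansion Conditions" assumption, which has two classes. For nearest neighbours, a replacement changes at most two terms $\psi_j$, each of size $O(1/k)$. In the other class $\psi_j$ depends only on $\xi_j$, and their moment bounds give $\|u_i(X_i)\|=O(1/k+(nk)^{-1/2})=O(1/k)$.

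The two additional conditions follow. Put $g=\nabla\ell(z^*(X);Y)$.

**(S) A point gives itself weight of order $1/k$.** We have $\|kW_i(X_i)-A_n(X_i)\|\to0$, where the $A_n(x)$ are deterministic symmetric matrices with eigenvalues in $[1/C,C]$. Also $\|g\|>0$.

**(L) Independent test points share little influence.** We have $\big\|\sum_ju_j(X)u_j(\tilde X)\big\|=o(1/k)$.

Sections 4 and 5 check these for nearest neighbours and box kernels. Finally, write
$$R_n=c(\hat z)-c(z^*),\qquad r_n=\mathbb ER_n,\qquad\omega_n=\mathbb E[c(\hat z)-\hat A_p].$$

**Theorem.** *Assume (A), and either (P) or (N).*

1. *If $\gamma>1/4$, all three intervals are valid for both $c(\hat z)$ and $c(z^*)$.*
2. *For every $\gamma$, $I_{loo}$ is valid for $c(\hat z)$.*

*Now let $\gamma\le1/4$. If also $\gamma_v\le1/4$, assume (S) in parts 3 and 6, and (L) in parts 4–6.*

3. *$I_p$ is valid for $c(\hat z)$ iff $\beta_n=o(n^{-1/2})$, iff $\gamma_v>1/4$. Otherwise $\limsup\mathbb P(c(\hat z)\in I_p)<1-\alpha$.*
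4. *$\liminf\mathbb P(c(\hat z)\in I_K)<1-\alpha$. The limit exists if $n^{2\gamma}r_n$ converges.*
5. *$\limsup\mathbb P(c(z^*)\in I)<1-\alpha$ for $I=I_K$ and $I=I_{loo}$.*
6. *The same holds for $I_p$ if $\liminf n^{2\gamma}|r_n-\omega_n|>0$. This condition is automatic when $\gamma<\gamma_v$, and it is necessary when $\gamma=1/4$.*

## 3. Proof

Besides the classical central limit theorem, we use two textbook facts.

- **Efron–Stein** [BLM, Theorem 3.1]. A square-integrable function $F$ of the sample satisfies $\operatorname{Var}F\le\sum_j\mathbb E(F-F^{(j)})_+^2$.
- **Lipschitz classes** [V, Example 19.7 and Lemma 19.24], used only for (P). Suppose bounded functions $f_\theta$ are uniformly Lipschitz in $\theta\in\mathbb R^p$ near $\theta^*$, and $\hat\theta\to\theta^*$ in probability. Then $(P_n-P)(f_{\hat\theta}-f_{\theta^*})=o_p(n^{-1/2})$, where $P_n$ is the empirical measure.

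### The projection inequality

Given $n$ independent, or conditionally independent, variables, let $E_j$ integrate out the $j$th and let $Q_j=1-E_j$. These are commuting orthogonal projections. In particular, $\|Q_jU\|\le\|U-V\|$ whenever $V$ does not involve the $j$th variable.

**Lemma 1.** *For any $U_1,\dots,U_n\in L^2$, $\ \big\|\sum_iQ_iU_i\big\|^2\le\sum_{i,j}\|Q_jU_i\|^2$.*

*Proof.* Sum $\langle Q_iU_i,Q_jU_j\rangle=\langle Q_jU_i,Q_iU_j\rangle\le\frac12\|Q_jU_i\|^2+\frac12\|Q_iU_j\|^2$ over $i,j$. ∎

This is the "double centring" idea of [AZ, BBJM, CSA] in operator form.

### Cross-validation

Let $m=n-n/K$. Let $\bar R$ be the average excess risk of the $K$ fold fits, so that $\bar R$ is an average of $K$ variables distributed as $R_m$.

**Lemma 2.** *$\hat A_K=c_n(z^*)+\bar R+o_p(n^{-1/2})$ and $\hat A_{loo}=c_n(z^*)+R_n+o_p(n^{-1/2})$.*

*Proof.* Allow $K=n$. Let $\tilde z_i$ be the fit that omits the fold containing $i$, and put
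$$U_i=\ell(\tilde z_i(X_i);Y_i)-\ell(z^*(X_i);Y_i).$$
With $E_j$ integrating out $\xi_j$, we have $E_iU_i=c(\tilde z_i)-c(z^*)$. Hence
$$\hat A_K-c_n(z^*)-\bar R=\frac1n\sum_iQ_iU_i.$$
Consistency gives $\|Q_iU_i\|\le\|U_i\|\to0$. For $j\ne i$, deleting $\xi_j$ from the training set, if present, gives $\|Q_jU_i\|\le C\alpha_m$. By Lemma 1, the right side has second moment at most $o(1/n)+C\alpha_m^2=o(1/n)$. When $K=n$, also $\mathbb E|\bar R-R_n|\le C\alpha_n$. ∎

### The excess risk

**Lemma 3.** *Under (N), $r_n\asymp n^{-2\gamma}$. If also $\gamma<\gamma_v$ or (L) holds, then $R_n/r_n\to1$ in probability.*

*Proof.* Put $s(z,x)=(v(z;x)-v(z^*(x);x))^{1/2}$. By (N1), $|\nabla s|=|\nabla v|/(2s)\le C$ away from $z^*(x)$. So $s$ is uniformly Lipschitz in $z$, and $s(z,x)\asymp|z-z^*(x)|$. The first claim follows from (N2).

Extend $s$ to all $z$ by projecting onto $\overline{\mathcal Z}$, and set
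$$F(z)=\Big(\int s(z(x),x)^2\,dP_X(x)\Big)^{1/2}.$$
Then $F$ is Lipschitz on $L^2(P_X)$ and $F(\hat z)=\sqrt{R_n}$. It suffices to show $\operatorname{Var}F(\hat z)=o(r_n)$, because then $\sqrt{R_n/r_n}\to1$ in $L^2$.

If $\gamma<\gamma_v$, then $\operatorname{Var}F(\hat z)\le\|F(\hat z)-F(z_n)\|^2\le C/k=o(r_n)$.

Under (L), let $L=\hat z-\rho$, so that $\|F(\hat z)-F(L)\|=o(1/k)$. Put $\eta(x)=s(L(x),x)/F(L)$, with $0/0=0$. Then $\int\eta^2\,dP_X\le1$, so Cauchy–Schwarz gives
$$F(L)-F(L^{(j)})\le\int\eta(x)\,[s(L(x),x)-s(L^{(j)}(x),x)]\,dP_X\le C\int\eta\,u_j\,dP_X.$$
By Efron–Stein and Cauchy–Schwarz again,
$$\operatorname{Var}F(L)\le C\,\mathbb E\Big[\eta(X)\eta(\tilde X)\sum_ju_j(X)u_j(\tilde X)\Big]\le C\Big\|\sum_ju_j(X)u_j(\tilde X)\Big\|=o(1/k).$$
Since $1/k\le Cr_n$, we are done. ∎

Efron–Stein was used for such ratio limits, for particular estimators, in [GSW].

### The optimism

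Let $O_n=\hat A_{loo}-\hat A_p$. The loss is Lipschitz, so $\mathbb E|O_n|\le C\beta_n$.

**Lemma 4.** *Under (N), $\beta_n\le C/k+\alpha_n$ and $|\omega_n|\le C/k$. If also (S) holds, then*
$$k\omega_n=\mathbb E[g^\top A_n(X)g]+o(1)\asymp1,\qquad O_n=\omega_n+o_p(1/k+n^{-1/2}).$$

*Proof.* The point $X_i$ is a fresh test point for $\hat z^{(i)}$. Therefore $\|\hat z^{(i)}(X_i)-\hat z^{-i}(X_i)\|\le\alpha_n$, and (N3) gives
$$\hat z^{(i)}(X_i)-\hat z(X_i)=\sum_j(\psi_j^{(i)}-\psi_j)(X_i)+o_{L^2}(1/k)=O_{L^2}(1/k).\tag{1}$$
This bounds $\beta_n$. Put
$$D=\frac1n\sum_i\big[\ell(\hat z^{(i)}(X_i);Y_i)-\ell(\hat z(X_i);Y_i)\big].$$
Then $\mathbb ED=\omega_n$, $\ \mathbb E|D|\le C/k$, and $\mathbb E|O_n-D|\le C\alpha_n$. It remains to prove, under (S), that
$$kD=\mathbb E[g^\top A_n(X)g]+o_{L^1}(1).\tag{2}$$

Let $g_i=\nabla\ell(z^*(X_i);Y_i)$. The points $\hat z^{(i)}(X_i)$, $\hat z(X_i)$ and $z_n(X_i)$ all approach $z^*(X_i)$ in probability, and $\nabla\ell$ is bounded and continuous in $z$. So the mean value theorem, (1) and Cauchy–Schwarz give
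$$kD=\frac1n\sum_iU_i+o_{L^1}(1),\qquad U_i=k\,g_i^\top\sum_j(\psi_j^{(i)}-\psi_j)(X_i).$$

Now let $E_j$ integrate out $Y_j$ alone, given all covariates and all the copies $\xi_i'$. For $j\ne i$, only the $j$th summand of $U_i$ involves $Y_j$. Hence
$$\sum_j\|Q_jU_i\|^2\le Ck^2\|u_i(X_i)\|^2\le C.$$
By Lemma 1, replacing each $U_i$ by $E_iU_i$ changes their average by $O_{L^2}(n^{-1/2})$.

By (N1), $E_ig_i=\nabla v(z^*(X_i);X_i)=0$. Among the terms multiplying $g_i$, only $\psi_i$ involves $Y_i$. Thus
$$E_iU_i=E_i\big[g_i^\top kW_i(X_i)\nabla\ell(z_n(X_i);Y_i)\big]=\mathbb E[g_i^\top A_n(X_i)g_i\mid X_i]+o_{L^1}(1).$$
The leading terms are bounded and i.i.d., so their average has variance $O(1/n)$. This proves (2). ∎

The identity $\mathbb ED=\omega_n$ is the replace-one identity of [BE], and (2) is a version of the covariance penalty of [E].

### Proof of the theorem

Each $\hat\sigma$ tends to $\sigma$ in probability. Indeed, an empirical standard deviation is 1-Lipschitz in the empirical $L^2$ norm, and each loss being averaged differs from $\ell(z^*(X_i);Y_i)$ by $o_{L^2}(1)$. For the plug-in losses, this follows from (1) under (N), and from the Lipschitz condition under (P).

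Let $Z_n=c_n(z^*)-c(z^*)$, so that $\sqrt nZ_n\Rightarrow N(0,\sigma^2)$. By Lemma 2, $\hat A-T=Z_n+\Delta+o_p(n^{-1/2})$, with $\Delta$ as follows.

| | $T=c(\hat z)$ | $T=c(z^*)$ |
|---|---|---|
| leave-one-out | $0$ | $R_n$ |
| $K$-fold | $\bar R-R_n$ | $\bar R$ |
| plug-in | $-O_n$ | $R_n-O_n$ |

Let $\Psi(t)=\Phi(q-t)-\Phi(-q-t)$. This even function decreases strictly from $1-\alpha$ to $0$ as $|t|$ grows. For deterministic $b_n$,
$$\Delta=b_n+o_p(n^{-1/2}+|b_n|)\quad\Longrightarrow\quad\mathbb P(T\in I)=\Psi(\sqrt n\,b_n/\sigma)+o(1).\tag{3}$$
To see this, apply Slutsky's lemma along subsequences on which $\sqrt n\,b_n$ converges in $[-\infty,\infty]$. Each part now follows from (3).

*Part 1.* It suffices to show that $R_n$ and $O_n$ are $o_p(n^{-1/2})$. Under (N), use Lemmas 3 and 4 and Markov's inequality. Under (P), the Lipschitz-class fact gives
$$c_n(\hat z)-c_n(z^*)=R_n+o_p(n^{-1/2}).$$
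With Lemma 2, this yields $O_n=o_p(n^{-1/2})$. The left side is at most $\lambda_n(J(\theta^*)-J(\hat\theta))/n=o_p(n^{-1/2})$. Since $R_n\ge0$, also $R_n=o_p(n^{-1/2})$.

*Part 2.* Here $\Delta=0$.

*Part 3.* If $\gamma_v>1/4$, then $\beta_n=o(n^{-1/2})$, so $O_n=o_p(n^{-1/2})$ and $I_p$ is valid. Otherwise Lemma 4 gives $O_n=\omega_n(1+o_p(1))$ with $\omega_n\ge n^{-1/2}/C$. Then (3) gives undercoverage, and $\mathbb E|O_n|\le C\beta_n$ rules out $\beta_n=o(n^{-1/2})$.

*Part 4.* Put $\kappa=1-1/K$. By Lemma 3, $\Delta=r_{\kappa n}-r_n+o_p(n^{-2\gamma})$. We claim that
$$\limsup n^{2\gamma}(r_{\kappa n}-r_n)>0.$$
Otherwise, for each fixed $j$, telescoping along multiples $n$ of $K^j$ gives $r_{\kappa^jn}\le r_n+o(n^{-2\gamma})$. For large $j$ this contradicts $r_n\asymp n^{-2\gamma}$. Now apply (3) along a subsequence. If $n^{2\gamma}r_n$ converges, the displayed $\limsup$ is a limit, so the coverage converges.

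*Part 5.* Apply Lemma 3, with $b_n=r_m$ or $b_n=r_n$.

*Part 6.* Lemmas 3 and 4 give $\Delta=r_n-\omega_n+o_p(n^{-2\gamma})$, which proves sufficiency. If $\gamma<\gamma_v$, then $\omega_n=o(r_n)$. If $\gamma=1/4$, then (3) gives
$$\mathbb P(c(z^*)\in I_p)=\Psi\big(\sqrt n\,(r_n-\omega_n)/\sigma\big)+o(1),\tag{4}$$
which proves necessity. ∎

*Remark.* [ILW] allow larger $\lambda_n$, but assert $\hat\theta-\theta^*=O_p(n^{-1/2})$. Whenever that holds, their smoothness and first-order conditions give $R_n=O_p(1/n)$. Our proof then needs no bound on $\lambda_n$.

## 4. Checking (S) and (L)

Let $k=o(n)$ and $u_j\le C/k$. Suppose there are deterministic sets $B(x)$, depending on $n$, with these properties:

- $P_X(B(x))\le Ck/n$, and $\mathbb P(B(X)\cap B(\tilde X)\ne\emptyset)\to0$.
- For each $x$, outside an event of probability at most $Ce^{-k/C}$, we have $u_j(x)=0$ for all $j$ with $X_j,X_j'\notin B(x)$.

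Then (L) holds. The exceptional events are negligible because $k$ grows polynomially. Off them, given $X$ and $\tilde X$, the sum in (L) is at most $C/k^2$ times a binomial count of mean
$$\mu\le Ck\,\mathbf 1\{B(X)\cap B(\tilde X)\ne\emptyset\}+Ck^2/n.$$
The second moment of this count is at most $\mathbb E(\mu+\mu^2)=o(k^2)$.

For $k$ nearest neighbours with $X$ having a density, take $B(x)$ to be the ball about $x$ of mass $2k/n$ and use Chernoff's bound. In this case $kW_i(X_i)$ is exactly the inverse local Hessian in the expansion of [ILW]. So (S) holds if those Hessians are uniformly bounded and uniformly positive definite, and $\|g\|>0$.

## 5. Why corrections are needed

All examples use squared loss and $\mathcal Z=(-3,3)$. The first three come from one family.

Let $X$ be uniform on the torus $[0,1)^d$, and let
$$Y=f(X)+\varepsilon,\qquad f(x)=a\cos(2\pi x_1),\qquad a^2=72/\pi^4,$$
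with $\varepsilon$ independent and uniform on $[-\sqrt3,\sqrt3]$. Then $|Y|<3$, $z^*=f$ and $\sigma^2=4/5$.

Let $B(x)$ be the cube of side $h$ centred at $x$. Set $w_j(x)=1$ if $X_j\in B(x)\setminus\{x\}$, $w_j(x)=\tau\in[0,1]$ if $X_j=x$, and $w_j(x)=0$ otherwise. Let $\hat z(x)$ be the weighted mean of the $Y_j$, or $0$ if $M=\sum_jw_j(x)$ vanishes. The ordinary box kernel has $\tau=1$. Choose $k=nh^d\asymp\sqrt n$ with $k_n-k_{n-1}\to0$.

*Hypotheses.* The event $M<k/2$ has exponentially small probability, at a test point or at $X_i$. Take
$$z_n=\mu_hf,\qquad\mu_h=\frac{\sin\pi h}{\pi h},\qquad W_j=\frac{w_j}{2\max(M,k/2)}.$$
Then $\rho$ is bounded and vanishes off that event, and $u_j\le C/k$. This gives (N3), and Section 4 gives (L). For $\tau>0$, (S) holds with $A_n=\tau/2$.

Passing from $n$ to $n-1$ points changes the contents of the window by a number of points that is $o_{L^2}(1)$, since $n|h_n^d-h_{n-1}^d|+h_n^d\to0$. Hence $\alpha_n=o(1/k)=o(n^{-1/2})$.

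*Risk and optimism.* At a test point, given $M\ge1$, the responses in the window are i.i.d. with mean $z_n(x)$. Also $\mathbb E[M^{-1};M\ge1]=1/k+O(k^{-2})$. Therefore
$$r_n=\frac{a^2}2(1-\mu_h)^2+\frac{1+\frac{a^2}2(1-\mu_h^2)}k+O(k^{-2})\sim h^4+\frac1k.\tag{5}$$
So (N2) holds with $\gamma_v=1/4$ and $\gamma=\min(1/4,1/d)$. Since $g=-2\varepsilon$, Lemma 4 gives $\omega_n\sim2\tau/k$ for $\tau>0$.

These rates also hold pointwise for almost every $x$. Moreover, $\hat z(x)-z_n(x)$ is the window average of the $\varepsilon_j$, up to $o_p(k^{-1/2})$. So the family also meets the literal hypotheses of [ILW].

**Example 1: the printed theorem is false.** Take $d=4$, $\tau=1$ and $h=n^{-1/8}$, the minimiser of $h^4+1/(nh^4)$. Then $\gamma=1/4$ and $r_n\sim2/\sqrt n\sim\omega_n$. By (4),
$$\mathbb P(c(z^*)\in I_p)\to1-\alpha.$$
The excess risk and the optimism cancel. At the level of means, this is visible in the classical formula for a smoother's residual sum of squares [HM]. The same cancellation occurs for $d=3$, $\tau=1/2$, $k=\sqrt n$, where the smoothing bias is negligible.

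**Example 2: (S) cannot be dropped.** Take $d=4$, $\tau=0$ and $k=\sqrt n$. Then $\hat z(X_i)$ and $\hat z^{(i)}(X_i)$ differ only if $X_i'\in B(X_i)$, which has probability $k/n$. Thus $\beta_n\le C/n+\alpha_n$. So $I_p$ is valid for $c(\hat z)$, although $\gamma_v=1/4$.

**Example 3: the limit in part 4 need not exist.** Take $d=3$, $\tau=1$, $K=2$ and $k=\sqrt n\,(2+t_n)$, where $t_n=\sin(\pi\log_2n)$. By (5),
$$\sqrt n\,(r_{n/2}-r_n)=\frac{\sqrt2}{2-t_n}-\frac1{2+t_n}+o(1).$$
The main term changes sign as $t_n$ ranges over $[-1,1]$, and every point of that interval is a limit point of $t_n$ along even $n$. By (3), $\limsup\mathbb P(c(\hat z)\in I_K)=1-\alpha$.

**Example 4: (L) cannot be dropped.** Let $X$ be a fair sign and $Y=XV$. Here $V$ is independent of $X$, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Then $z^*=0$, $Y^2=V+2$, $\sigma^2=2$ and $Z_n=\bar V$.

Average the $Y_j$ with signed weights $w_j=(1+tn^{1/4}(X_j-\bar X))/n$, where $t>0$. Use equal weights instead on the exponentially rare event that the result leaves $[-1,1]$. Then (A) and (N) hold with $z_n=0$, $W_j=w_j/2$ and $\gamma=\gamma_v=1/4$, since $\alpha_n$ and $u_j$ are $O(n^{-3/4})$.

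Here $\hat z=tn^{1/4}\bar V+O_p(n^{-1/2})$. By Lemma 2,
$$\sqrt n\,(\hat A_{loo}-c(z^*))/\hat\sigma\Rightarrow N+\delta N^2,$$
where $N$ is standard normal and $\delta=\sqrt2\,t^2$. The root of $x+\delta x^2=y$ near $y$ is $y-\delta y^2+2\delta^2y^3+O(\delta^3)$. Hence the limiting coverage is at least
$$1-\alpha+\delta^2q^3(4-q^2)\Phi'(q)+O(\delta^3).$$
For $q<2$ and small $\delta$, this *exceeds* $1-\alpha$, so the conclusion of part 5 fails.

**Example 5: pointwise rates do not control the risk.** Let $p_x=\mathbb P(X=x)\propto x^{-3/2}$ on $\mathbb N$, let $Y=\varepsilon$, and let $\hat z(x)$ be the mean response in cell $x$. The rate is $n^{-1/2}$ at every $x$. Yet the cells with $x\asymp n^{2/3}$ give
$$r_n\ge\sum_xp_x\,\mathbb P(\text{cell }x\text{ holds exactly one point})\ge n^{-1/3}/C.$$

## 6. A by-product on bias

The companion result [ILW, Theorem 1] concerns bias. Our proof also treats its nonparametric case.

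- Under (S), the plug-in bias $\omega_n$ is positive and of order $n^{-2\gamma_v}$, by Lemma 4.
- The $K$-fold bias is $\mathbb E[\hat A_K-c(\hat z)]=r_m-r_n=O(n^{-2\gamma})$. By the proof of part 4, it is positive and of this exact order along a subsequence. This holds for all large $n$ if $n^{2\gamma}r_n$ converges.
- The leave-one-out bias $r_{n-1}-r_n$ need not be positive or $o(1/n)$, contrary to the claim there. In the family above, take $d=8$ and $k=\sqrt n+(-1)^nn^{-0.1}$. Then (5) gives $r_{n-1}-r_n\sim(-1)^{n+1}n^{-0.85}$.
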